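# SHARP COMPOUND POISSON BOUNDS FOR MARKOV RENEWAL POINT PROCESSES, UNIFORMLY IN TIME

Claude

*Autonomous unpublished manuscript*

Strong memoryless times split a stationary Markov renewal point process into i.i.d. clusters of length $L$, separated by exponential idle periods with rate $\gamma$. Erhardsson bounded the total variation distance between the law of the number of points in $(0,t]$ and a compound Poisson law. In general his bound grows exponentially with $t$. We prove that the same distance is at most $2\gamma\sqrt{\mathbb E(L^2)}$, for every $t$ and every cluster size distribution, and that the constant 2 is best possible. For each $t$ and each distribution of $L$, with or without a second moment, we determine the largest possible error up to absolute constants. We also show that the Stein factor in Erhardsson's bound can be replaced by a multiple of $u^{-1/2}$, where $u$ is the mean number of clusters. The order $u^{-1}$ is attained for renewal processes, but the exponent $1/2$ is optimal as soon as there are two states.

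**1. Introduction.** Let $W$ count the points in $(0,t]$ of a stationary finite-state Markov renewal point process (MRPP). When the points come in short, well separated clusters, it is natural to approximate $\mathscr L(W)$ by the compound Poisson distribution $\mathrm{POIS}(\pi)$, where $\pi_i$ is the mean number of clusters of size $i$ which begin in $(0,t]$.

Erhardsson (2004) defined such clusters by means of strong memoryless times, and bounded the total variation error in his Theorem 4.1. The bound contains a term proportional to $t$, multiplied by a Stein factor $H_1(\pi)$. The general estimate of this factor, due to Barbour, Chen and Loh (1992), is $(1\wedge\pi_1^{-1})e^{\|\pi\|}$. If $i\pi_i$ is nonincreasing there is a better estimate, but the bound still diverges with $t$. The theorem gives a bound which is uniform in $t$ only under the condition of Barbour and Xia (1999), which forces most clusters to be single points.

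The main result of this paper needs no condition on the cluster sizes. If $L$ is the length of a cluster and $\gamma^{-1}$ is the mean time between clusters, then
$$
d_{\rm TV}(\mathscr L(W),\mathrm{POIS}(\pi))\le 2\gamma\sqrt{\mathbb E(L^2)}\qquad\forall t>0. \tag{1.1}
$$
The hypotheses and the measure $\pi$ are those of Erhardsson (2004). The constant 2 cannot be lowered. A version of (1.1) with a truncated second moment is finite under these hypotheses alone, and it gives the exact order of the worst error for every $t$ and every $\mathscr L(L)$.

For a particular process the error can be smaller than in the worst case. We identify an explicit signed measure which gives the error up to $2\gamma\mathbb E(L)+\gamma^2\mathbb E(L^2)$. It follows that $H_1(\pi)$ can always be replaced by $3\min\{1,\pi_1^{-1},\|\pi\|^{-1/2}\}$. Poisson approximation suggests that a factor of order $\|\pi\|^{-1}$ should be possible. We prove a bound of this strength for renewal processes, and show that it fails for MRPPs with two states.

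The proofs do not use Stein's method. Given the cluster lengths, the probability that exactly $n$ clusters fit into $(0,t]$ is a Poisson probability, whose parameter is proportional to the time that they leave free. This observation is classical in the theory of counters with dead time; see Pyke (1958). It gives a likelihood ratio with respect to a Poisson sample of clusters. We bound that ratio from below by a quadratic polynomial. A one-sided bound suffices because both distributions have total mass 1. The argument also works for regenerative processes without strong memoryless times.

The closest earlier results are Erhardsson (1999), on Markov chains, and Erhardsson (2000), on renewal reward processes. For general cluster sizes, their bounds also grow with $t$. Barbour and Utev (1999) obtain better Stein estimates under an aperiodicity condition, with constants depending on the cluster size distribution. Daly (2017) relaxes the Barbour–Xia condition for the Kolmogorov distance. For two-state Markov chains, where the cluster sizes are geometric, bounds which are uniform in time and matching lower bounds are given by Čekanavičius and Vellaisamy (2010), under restrictions on the transition probabilities. For a survey, see Čekanavičius and Novak (2022).

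Section 2 fixes notation. Section 3 contains the bounds for regenerative point processes, and Section 4 applies them to MRPPs. Their optimality is proved in Section 5. Renewal processes are treated in Section 6.

**2. Basic notation.** We write $\mathbb R_+=[0,\infty)$, $\mathbb Z_+=\{0,1,\dots\}$ and $x_+=\max\{x,0\}$. Indicators are denoted by $I\{\cdot\}$, distributions by $\mathscr L(\cdot)$, and the exponential distribution with rate $\gamma$ by $\nu_\gamma$. For a finite signed measure $\Gamma$, put $\|\Gamma\|=\sup_A|\Gamma(A)|$. Thus $d_{\rm TV}(P,Q)=\|P-Q\|$, and the norm of a nonnegative measure is its total mass.

For a finite nonzero measure $\pi$ on $\{1,2,\dots\}$, $\mathrm{POIS}(\pi)$ is the law of $T_1+\dots+T_M$, where $M\sim\mathrm{Po}(\|\pi\|)$, each $T_i$ has law $\pi/\|\pi\|$, and all the variables are independent.

**3. Regenerative point processes.** A *cycle* is an interval of random length $X\ge0$ which carries a finite number $Y$ of points. Points may coincide. Assume that $0<\mathbb E(X)<\infty$, place i.i.d. cycles end to end, and take the stationary version of the resulting point process on $\mathbb R$. Fix $t>0$, and let $W$ be the number of points in $(0,t]$. We treat two cases together.

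**(E)** Each cycle consists of an empty interval with length distribution $\nu_\gamma$, followed by an independent *cluster*, which is an interval of length $L\ge0$ carrying $T\ge1$ points. We put $\delta=0$.

**(G)** The cycles are arbitrary, except that $p=\mathbb P(Y>0)$ and $x_0=\mathbb E(XI\{Y=0\})$ are positive. The clusters are the nonempty cycles, and $(L,T)$ has law $\mathscr L((X,Y)\mid Y>0)$. We put
$$
\gamma=\frac p{x_0},\qquad \delta=\frac{2p\,\mathbb E(X^2I\{Y=0\})}{x_0^2}.
$$
The bounds below are trivial if $\delta=\infty$, so we assume that $\delta<\infty$.

In both cases, a time which belongs to no cluster is called *idle*. Define
$$
m=\gamma\mathbb E(L),\quad \rho=\frac m{1+m},\quad \kappa=\gamma\sqrt{\mathbb E(L^2)},\quad u=\frac{\gamma t}{1+m},\quad \pi_i=u\,\mathbb P(T=i).
$$
Then $1-\rho$ is the probability that a fixed time is idle, and $u=\|\pi\|$. In case (G), $\pi_i=t\,\mathbb P(Y=i)/\mathbb E(X)$ for $i\ge1$. We abbreviate
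$$
d=d_{\rm TV}(\mathscr L(W),\mathrm{POIS}(\pi)).
$$

We also need a truncated version of $\kappa$. If $m=0$, let $\kappa_u=0$. Otherwise let $\kappa_u$ be the positive solution of
$$
\mathbb E\bigl(\min\{(\gamma L)^2,\ \kappa_u\sqrt u\,\gamma L\}\bigr)=\kappa_u^2. \tag{3.1}
$$
There is exactly one, since $k\mapsto\mathbb E(\min\{(\gamma L/k)^2,\sqrt u\,\gamma L/k\})$ decreases continuously and strictly from $\infty$ to 0. By (3.1) and monotone convergence,
$$
\kappa_u\le\min\{\kappa,m\sqrt u\},\qquad \kappa_u\uparrow\kappa\quad\text{as }u\to\infty. \tag{3.2}
$$
Marcus and Rosiński (2001) use quantities of this kind to estimate $L^1$ norms of infinitely divisible variables.

Let $M\sim\mathrm{Po}(u)$, and let $(L_1,T_1),(L_2,T_2),\dots$ be copies of $(L,T)$. All of these, and $(L,T)$ itself, are taken to be independent. Put
$$
Z=\sum_{i=1}^MT_i,\qquad D=\gamma\sum_{i=1}^ML_i-um,\qquad \Xi=\frac{(M-u)D}u .
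$$
Then $Z\sim\mathrm{POIS}(\pi)$ and $\mathbb E(D\mid M)=m(M-u)$. Using also the Cauchy–Schwarz inequality, we get
$$
\mathbb E(D^2)=u\kappa^2,\qquad \mathbb E(\Xi)=m,\qquad \mathbb E|\Xi|\le\kappa. \tag{3.3}
$$
Finally, define a signed measure with total mass 0 by
$$
\Gamma(A)=\mathbb E\bigl((\Xi-m)I\{Z\in A\}\bigr)\qquad\forall A\subset\mathbb Z_+.
$$

THEOREM 3.1. *In cases* (E) *and* (G), *for every $t>0$,*
$$
d\le2\kappa+\delta, \tag{3.4}
$$
$$
d\le2\rho+5\kappa_u+\delta, \tag{3.5}
$$
$$
\bigl\|\mathscr L(W)-\mathrm{POIS}(\pi)+(1-\rho)\Gamma\bigr\|\le2\rho+(1-\rho)\kappa^2+\delta. \tag{3.6}
$$

The proof rests on two lemmas.

LEMMA 3.1. *Let $u>0$, $n\in\mathbb Z_+$ and $v\in\mathbb R$. Then, with $0^0=1$,*
$$
\frac{e^{-v}v_+^n}{e^{-u}u^n}\ge1+\frac{(n-u)(v-u)}u-\frac{(v-u)^2}u .
$$

PROOF. With $v=u(1+y)$, the claim is that $e^{-uy}(1+y)_+^n\ge1+ny-uy(1+y)$. For $n=0$ this follows from $e^{-uy}\ge1-uy$. For $n\ge1$ and $y<-1$ the right-hand side is negative. For $n\ge1$ and $y\ge-1$, put $z=e^{-uy/n}(1+y)\ge0$. Bernoulli's inequality gives
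$$
z^n\ge1+n(z-1)\ge1+n\bigl((1-uy/n)(1+y)-1\bigr)=1+ny-uy(1+y).\qquad\square
$$

LEMMA 3.2. *There is a nonnegative function $R$ of $(M,D)$ such that*
$$
\mathbb P(W\in A,\ 0\text{ and }t\text{ are idle})=\mathbb E(R\,I\{Z\in A\})\qquad\forall A\subset\mathbb Z_+, \tag{3.7}
$$
$$
1-R\le\rho+\delta+(1-\rho)\min\{1,\ \Xi+D^2/u\}. \tag{3.8}
$$
*In case* (E), $R=(1-\rho)e^D(1-D/u)_+^M\le e^{-\Xi}$.

PROOF. Condition on the origin being idle, and start a clock which runs only during idle time. Let $J(s)$ be the number of clusters met while the clock shows a value in $(0,s]$. The successive clusters are i.i.d. and independent of the process $J$. We first show that $J(s)$ is mixed Poisson, with a mixing variable $\Lambda(s)$ satisfying
$$
\mathbb E(\Lambda(s))=\gamma s,\qquad \operatorname{Var}(\Lambda(s))\le\delta\gamma s. \tag{3.9}
$$
In case (E), $J$ is a Poisson process and $\Lambda(s)=\gamma s$.

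In case (G), let $F_0=\mathscr L(X\mid Y=0)$ have first two moments $\alpha_1$ and $\alpha_2$, and let $\beta=p/(1-p)$. Then $\gamma=\beta/\alpha_1$ and $\delta=2\beta\alpha_2/\alpha_1^2$. On the clock, the ends of the empty cycles form a stationary renewal process with interrenewal law $F_0$. Let $N(s)$ count its renewals in $(0,s]$, with multiplicity. Independently at each renewal, $j$ clusters are inserted with probability $(1-p)p^j$, $j\in\mathbb Z_+$. This geometric law is mixed Poisson, with an exponential mixing variable of mean $\beta$. We can therefore take $\Lambda(s)$ to be a sum of $N(s)$ independent such exponential variables. Then $\mathbb E(\Lambda(s))=\beta s/\alpha_1$ and
$$
\operatorname{Var}(\Lambda(s))=\beta^2\bigl(\mathbb E(N(s))+\operatorname{Var}(N(s))\bigr).
$$
The inequality of Lorden (1970) states that the renewal function $H(y)=\sum_{k\ge0}F_0^{*k}([0,y])$ is at most $y/\alpha_1+\alpha_2/\alpha_1^2$. Counting pairs of renewals with indices $i\le j$, we get
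$$
\mathbb E\bigl(N(s)(N(s)+1)\bigr)=\frac2{\alpha_1}\int_0^sH(y)\,dy\le\frac{s^2}{\alpha_1^2}+\frac{2s\alpha_2}{\alpha_1^3}.
$$
This proves (3.9).

Let $q_n(s)=\mathbb E(e^{-\Lambda(s)}\Lambda(s)^n)/n!$ for $s>0$, and $q_n(s)=0$ for $s\le0$. Let $s_n$ be $t$ minus the total length of the first $n$ clusters. Up to a null set, $t$ is idle and there are exactly $n$ clusters in $(0,t]$ if and only if $s_n>0$ and $J(s_n)=n$. The exceptional event is that $J$ jumps at $s_n$. It is null because $s_n$ is independent of $J$ and $\mathbb E(J(s))$ is continuous in $s$. Summing over $n$, we obtain (3.7) with
$$
R=(1-\rho)\,\frac{q_M(s)}{e^{-u}u^M/M!},\qquad s=t-\sum_{i=1}^ML_i=\frac{u-D}\gamma .
$$

Fix the values of $M$ and $D$. If $s>0$, apply Lemma 3.1 with $n=M$ and $v=\Lambda(s)$, and take expectations. By (3.9), $\mathbb E(v-u)=-D$ and $\mathbb E((v-u)^2)\le D^2+\delta\gamma t$. Since $(1-\rho)\gamma t=u$, it follows that
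$$
R\ge(1-\rho)(1-\Xi-D^2/u)-\delta.
$$
If $s\le0$, then $M\ge1$ and $R=0$, and the same inequality follows from Lemma 3.1 with $v=\gamma s$. Together with $R\ge0$, it gives (3.8).

In case (E), the formula for $R$ follows from $\Lambda(s)=u-D$, and the upper bound from $(1-x)_+\le e^{-x}$. $\square$

PROOF OF THEOREM 3.1. By (3.7),
$$
\mathbb P(Z\in A)-\mathbb P(W\in A)\le\mathbb E\bigl((1-R)I\{Z\in A\}\bigr)\qquad\forall A\subset\mathbb Z_+. \tag{3.10}
$$
In particular, $d\le\mathbb E((1-R)_+)$.

To prove (3.4), we may assume that $\kappa\le\frac12$. Since $m\le\kappa$, we then have $\kappa^2\le\kappa m+\frac12(\kappa-m)$. Also, $\mathbb E(\Xi_+)\le\frac12(m+\kappa)$ by (3.3). Hence (3.8) gives
$$
d\le\rho+\delta+\frac{\frac12(m+\kappa)+\kappa^2}{1+m}\le\rho+\delta+\kappa\le2\kappa+\delta.
$$

To prove (3.5), we may assume that $m>0$. Let $b=\kappa_u\sqrt u$, $L'=\gamma LI\{\gamma L\le b\}$ and $L''=\gamma L-L'$. By (3.1), $\mathbb E((L')^2)\le\kappa_u^2$ and $\sqrt u\,\mathbb E(L'')\le\kappa_u$. Split $D=D'+D''$ into the corresponding centered sums. Then
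$$
\mathbb E|D|\le\sqrt u\,\kappa_u+2u\,\mathbb E(L'')\le3\sqrt u\,\kappa_u,\qquad \mathbb E|(M-u)D'|\le u\kappa_u.
$$
Conditioning on $M$, and using $\mathbb E(Mf(M))=u\,\mathbb E(f(M+1))$, we also get
$$
\mathbb E|(M-u)D''|\le\mathbb E(L'')\,\mathbb E\bigl(|M-u|(M+u)\bigr)\le u\,\mathbb E(L'')(1+2\sqrt u)\le u(m+2\kappa_u).
$$
Therefore $\mathbb E(\Xi_+)=\frac12(m+\mathbb E|\Xi|)\le m+\frac32\kappa_u$. The minimum in (3.8) is at most $\Xi_++|D|/\sqrt u$. Hence $d\le\rho+\delta+(1-\rho)(m+\frac92\kappa_u)$, which implies (3.5).

To prove (3.6), insert (3.8) into (3.10) and write $\Xi=(\Xi-m)+m$. This gives
$$
\mathbb P(Z\in A)-\mathbb P(W\in A)-(1-\rho)\Gamma(A)\le\rho+\delta+(1-\rho)(m+\kappa^2).
$$
The left-hand side changes sign when $A$ is replaced by its complement, and (3.6) follows. $\square$

By (3.6), $d$ differs from $(1-\rho)\|\Gamma\|$ by at most $2\rho+\kappa^2+\delta$. The next theorem bounds $\|\Gamma\|$.

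THEOREM 3.2. *Let $h$ be the indicator function of $A\subset\mathbb Z_+$. Then*
$$
\Gamma(A)=\gamma\,\mathbb E\bigl(L(M+1-u)(h(Z+T)-h(Z))\bigr). \tag{3.11}
$$
*Moreover,*
$$
\|\Gamma\|\le\min\Bigl\{\gamma\sqrt{\mathbb E(\mathbb E(L\mid T)^2)},\ \ m(1+\sqrt u),\ \ m+\frac{u\gamma\,\mathbb E(LT)\mathbb E(T)}{\pi_1}\Bigr\}, \tag{3.12}
$$
*where the last term is omitted if $\pi_1=0$.*

PROOF. Exchangeability and $n\mathbb P(M=n)=u\mathbb P(M=n-1)$ give the Mecke identity
$$
\mathbb E\Bigl(\sum_{i=1}^Mf(L_i,M,Z)\Bigr)=u\,\mathbb E\bigl(f(L,M+1,Z+T)\bigr).
$$
Hence $\mathbb E(\Xi h(Z))=\gamma\mathbb E(L(M+1-u)h(Z+T))-m\mathbb E((M-u)h(Z))$, which is equivalent to (3.11).

By (3.11), $\Gamma$ is unchanged if $L$ is replaced by $\mathbb E(L\mid T)$. Since $\|\Gamma\|=\sup_A\Gamma(A)\le\mathbb E|\Xi|$, the first bound in (3.12) follows from (3.3). The second follows from (3.11) and $\mathbb E|M-u|\le\sqrt u$.

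For the third, let $\Delta_ig(z)=g(z+i)-g(z)$, and let $T'$ be a further independent copy of $T$. The Mecke identity gives $\mathbb E((M-u)g(Z))=u\,\mathbb E(\Delta_{T'}g(Z))$ for bounded $g$. So (3.11) implies that
$$
|\Gamma(A)|\le m+u\gamma\,\bigl|\mathbb E(L\,\Delta_T\Delta_{T'}h(Z))\bigr|.
$$
The function $\Delta_i\Delta_jh$ is a sum of $ij$ translates of $\Delta_1^2h$. Also, $Z$ is the sum of a variable $Z_1\sim\mathrm{Po}(\pi_1)$ and an independent remainder. It thus suffices to show that $|\mathbb E(\Delta_1^2g(Z_1))|\le1/\pi_1$ for all $g:\mathbb Z_+\to[0,1]$. Summation by parts gives
$$
\mathbb E(\Delta_1^2g(Z_1))=\pi_1^{-2}\,\mathbb E\Bigl(\bigl((Z_1-\pi_1)^2-Z_1\bigr)\bigl(g(Z_1)-\tfrac12\bigr)\Bigr).
$$
The first factor inside the expectation has second moment $2\pi_1^2$, so the Cauchy–Schwarz inequality completes the proof. $\square$

For comparison with Erhardsson (2000, 2004), we express these bounds in terms of
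$$
\Phi=\frac{t\,\mathbb E(Y)}{\mathbb E(X)}\Bigl(\frac{\mathbb E(XY)}{\mathbb E(X)}+\frac{\mathbb E(X^2)\mathbb E(Y)}{\mathbb E(X)^2}\Bigr). \tag{3.13}
$$

THEOREM 3.3. *In case* (G), *if $u\ge1$, then $d\le6\Phi\min\{\pi_1^{-1},u^{-1/2}\}$.*

PROOF. Assume that $\Phi<\infty$. Let $\phi=\Phi/u$ and $w=\min\{\pi_1^{-1},u^{-1/2}\}$, so that $\phi\le w\Phi$. We have $p/\mathbb E(X)=(1-\rho)\gamma$, $x_0=(1-\rho)\mathbb E(X)$ and $p\,\mathbb E(X^2)/x_0^2=\kappa^2+\delta/2$. Therefore
$$
\phi=(1-\rho)\gamma\,\mathbb E(LT)\mathbb E(T)+(1-\rho)^2(\kappa^2+\delta/2)\,\mathbb E(T)^2\ge\rho+(1-\rho)^2(\kappa^2+\delta/2).
$$
If $\rho\ge\frac14$, then $d\le1\le4\phi$. If $\rho<\frac14$, then $(1-\rho)^2>\frac12$, so the right-hand side of (3.6) is at most $4\phi$. The last two bounds in (3.12) give $(1-\rho)\|\Gamma\|\le\phi+w\Phi$. Hence $d\le5\phi+w\Phi\le6w\Phi$. $\square$

REMARK 3.1. Case (G) includes processes on $\mathbb Z$. Shifting a stationary regenerative process on $\mathbb Z$ to the left by an independent uniform variable on $(0,1)$ gives its stationary version on $\mathbb R$, and leaves $W$ unchanged for integer $t$. For example, the points may be the visits of a stationary Markov chain to a rare set, and the cycles its excursions from a fixed state.

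**4. Markov renewal point processes.** We recall the setting of Erhardsson (2004). Let $\Psi$ be a stationary MRPP on $\mathbb R$ with finite state space $S$. Given a point with state $s$, let $K(s,\cdot)$ be the joint law of the distance $\zeta\in\mathbb R_+$ to the next point and the state $V$ of that point. Let $W=\Psi((0,t]\times S)$. This also covers counts of points with states in a subset of $S$, since those points form an MRPP.

Condition C0 says that the chain of states is irreducible, and that the stationary mean of $\zeta$ is positive and finite.

Condition C1 involves a number $\gamma>0$, a probability measure $\mu$ on $S$ and functions $\sigma_s:\mathbb R_+\to[0,1]$, $s\in S$. It says that each $e^{\gamma x}\sigma_s(x)$ is nondecreasing and right-continuous, that some $\sigma_s$ has a positive integral, and that, when $(\zeta,V)\sim K(s,\cdot)$,
$$
\mathbb P((\zeta-x,V)\in C)\ge\sigma_s(x)\,(\nu_\gamma\times\mu)(C)
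$$
for all $x\ge0$ and all Borel sets $C\subset(0,\infty)\times S$.

By Theorems 3.1 and 3.2 of Erhardsson (2004), condition C1 implies that
$$
K(s,\cdot)=b_s+(a_s*\nu_\gamma)\times\mu, \tag{4.1}
$$
where $a_s$ and $b_s$ are the nonnegative measures given by
$$
a_s([0,x])=\sigma_s(x)+\gamma\int_0^x\sigma_s(y)\,dy,
$$
$$
b_s([0,x]\times\{s'\})=K(s,[0,x]\times\{s'\})-\mu(s')\gamma\int_0^x\sigma_s(y)\,dy.
$$
Conversely, by Remark 3.2 of that paper, every decomposition (4.1) with some $a_s\ne0$ arises in this way, with $\sigma_s(x)=\int_{[0,x]}e^{-\gamma(x-y)}a_s(dy)$.

A cluster is generated as follows. It begins with a point whose state has law $\mu$. After a point with state $s$, another point follows with probability $\|b_s\|$, and its distance and state have law $b_s/\|b_s\|$. Otherwise the cluster ends after a further time with law $a_s/\|a_s\|$; this is the strong memoryless time. Let $L$ be the length of the cluster and $T$ its number of points.

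For $k=0,1,2$, define a matrix and a column vector by
$$
\mathbf B_k(s,s')=\int x^k\,b_s(dx\times\{s'\}),\qquad \mathbf a_k(s)=\int x^k\,a_s(dx).
$$
By irreducibility, a cluster can reach a state with $a_s\neq0$ from any state. Hence $\mathrm{Id}-\mathbf B_0$ is invertible, $T$ is finite and $\mathbb E(L)<\infty$. Conditioning on the first step gives $\mathbb E(L)=\mu\mathbf g_1$ and, if the second moments of $\zeta$ are finite, $\mathbb E(L^2)=\mu\mathbf g_2$, where
$$
(\mathrm{Id}-\mathbf B_0)\mathbf g_1=\mathbf a_1+\mathbf B_1\mathbf 1,\qquad
(\mathrm{Id}-\mathbf B_0)\mathbf g_2=\mathbf a_2+\mathbf B_2\mathbf 1+2\mathbf B_1\mathbf g_1. \tag{4.2}
$$
Thus two linear systems suffice to evaluate the first bound in our main theorem.

THEOREM 4.1. *Let $\Psi$ be a stationary finite-state MRPP satisfying* C0 *and* C1. *Let*
$$
\pi_i=\frac{t\,\mathbb P(T=i)}{\gamma^{-1}+\mathbb E(L)}\qquad\forall i\ge1,
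$$
*and define $\rho$, $u$, $\kappa_u$ and $\Gamma$ as in Section* 3. *Then, for every $t>0$,*
$$
d_{\rm TV}\bigl(\mathscr L(\Psi((0,t]\times S)),\mathrm{POIS}(\pi)\bigr)\le\min\Bigl\{2\gamma\sqrt{\mathbb E(L^2)},\ 2\rho+5\kappa_u\Bigr\}. \tag{4.3}
$$
*Moreover, the left-hand side differs from $(1-\rho)\|\Gamma\|$ by at most $2\rho+(1-\rho)\gamma^2\mathbb E(L^2)$, and $\|\Gamma\|$ satisfies* (3.12).

PROOF. Let i.i.d. clusters alternate with independent idle periods with law $\nu_\gamma$. By (4.1), the successive distances and states have transition law $K$. The stationary version of this process is therefore distributed as $\Psi$; this is the embedding established in Section 4 of Erhardsson (2004). We are in case (E), and Theorems 3.1 and 3.2 apply. $\square$

Erhardsson (2004) cuts the same process into shorter cycles. For a fixed $\varepsilon\in(0,1)$, each of his cycles consists of an empty interval with length distribution $\nu_{\gamma/\varepsilon}$, which is followed, independently and with probability $\varepsilon$, by a cluster. Let $X$ and $Y$ be the length and the number of points of such a cycle. Let $U$ be the position of its last point, with $U=0$ if $Y=0$. Then $t\,\mathbb P(Y=i)/\mathbb E(X)=\pi_i$, so his approximating distribution is the one in (4.3). His Theorem 4.1 states that
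$$
d\le\frac{2\mathbb E(U)}{\mathbb E(X)}+3H_1(\pi)\Phi, \tag{4.4}
$$
where $\Phi$ is given by (3.13), and $H_1(\pi)\le(1\wedge\pi_1^{-1})e^{\|\pi\|}$ in general.

THEOREM 4.2. *Under the conditions of Theorem* 4.1, *inequality* (4.4) *holds for all $t>0$ and $\varepsilon\in(0,1)$ with $H_1(\pi)$ replaced by*
$$
3\min\{1,\ \pi_1^{-1},\ \|\pi\|^{-1/2}\}. \tag{4.5}
$$

PROOF. The cycles just described belong to case (G). If $\|\pi\|\ge1$, apply Theorem 3.3. If $\|\pi\|<1$, then (4.5) equals 3, while $H_1(\pi)\le e$. $\square$

REMARK 4.1. Erhardsson gives two further estimates of $H_1(\pi)$. If $i\pi_i$ is nonincreasing, the estimate is $1\wedge x^{-1}((4x)^{-1}+\log^+(2x))$, where $x=\pi_1-2\pi_2$. If $y=\sum_ii(3-2i)\pi_i>0$, it is $1/y$. Since $x,y\le\pi_1$, all three estimates are at least $\frac12(1\wedge\pi_1^{-1})$. So (4.5), which requires no condition on $\pi$, is never more than six times the best of them. Theorem 4.2 concerns the inequality (4.4), and makes no claim about solutions of the Stein equation.

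In discrete time, the lattice form of C1 gives (4.1) with $a_s$ on $\mathbb Z_+$ and $\nu_\gamma$ geometric on $\{1,2,\dots\}$ with mean $\gamma^{-1}$ [Erhardsson (2004), Theorems 3.4 and 3.5]. The clusters and $\pi$ are defined as before.

THEOREM 4.3. *In discrete time, let $\gamma<1$ and $\tilde\gamma=\gamma/(1-\gamma)$. Then Theorems* 3.1 *and* 3.2 *hold for all integers $t\ge1$, with $(\gamma,L,\delta)$ replaced by $(\tilde\gamma,L+1,2\tilde\gamma)$. In particular,*
$$
d\le2\tilde\gamma\Bigl(1+\sqrt{\mathbb E((L+1)^2)}\Bigr).
$$

PROOF. Cut each idle period into unit intervals, and attach the last of them to the following cluster. This gives i.i.d. cycles. With probability $1-\gamma$ a cycle is empty and has length 1. Otherwise it has length $L+1$ and carries $T$ points. By Remark 3.1 we are in case (G), with $p=\gamma$ and $x_0=1-\gamma$. $\square$

**5. Optimality of the bounds.** All processes in this section are in continuous time. Fix $\gamma>0$, $t>0$ and a distribution $F$ on $\mathbb R_+$ with finite mean. These determine $\rho$, $u$, $\kappa_u$ and $\kappa$. Let $\Theta(\gamma,F,t)$ be the supremum of $d$ over all finite-state MRPPs, and choices of $\mu$ and $\{\sigma_s\}$, for which C0 and C1 hold with this $\gamma$ and $\mathscr L(L)=F$.

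THEOREM 5.1. *There is an absolute constant $c>0$ such that, for all $\gamma$, $F$ and $t$,*
$$
c\min\{1,\rho+\kappa_u\}\le\Theta(\gamma,F,t)\le5\min\{1,\rho+\kappa_u\}. \tag{5.1}
$$
*Consequently, $c\min\{1,\kappa\}\le\sup_t\Theta(\gamma,F,t)\le\min\{1,2\kappa\}$.*

PROOF. The upper bounds follow from Theorem 4.1, and the last lower bound from (5.1) and (3.2). It remains to prove the lower bound in (5.1). We may assume that $m>0$.

Suppose that, in case (E), the points of a cluster have finitely many possible configurations, each with a point at the start. Then the process is an admissible MRPP. Indeed, let the state of a point consist of the configuration of its cluster and its rank in that configuration, and let $\mu$ be the law of the first state. For the last point of a cluster, let $b_s=0$, and let $a_s$ be the conditional law of the remaining length given the configuration. For the other points, let $a_s=0$, and let $b_s$ be the appropriate unit mass. This gives a decomposition (4.1), and C0 holds.

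We use two families of such processes. For integers $k\ge1$, put $j_k(x)=\min\{\lfloor kx\rfloor,k^2\}$. Then $j_k(x)/k\le x$, and $j_k(x)/k\to x$ as $k\to\infty$.

1. Let $k\ge1/t$. At each position $i/k$ of a cluster, $1\le i\le j_k(L)$, toss a fair coin to decide whether there is a point. At position 0, put one or two points so that $T$ is even. Then $Z$ is even.

With probability $(1-\rho)\gamma\mathbb E(j_k(L))/k$, the origin lies strictly inside the first $j_k(L)/k$ time units of a cluster. In that event, $(0,t]$ contains a coin position of this cluster, but not its start. Given all interval lengths and all other coins, $W$ is then odd with probability $\frac12$. Letting $k\to\infty$, we get
$$
\Theta\ge\rho/2. \tag{5.2}
$$
If $u<1$, then $\min\{1,\kappa_u\}\le\min\{1,m\}\le2\rho$, so (5.2) suffices. From now on, let $u\ge1$.

2. Let $b=\kappa_u\sqrt u$ and $\psi(y)=e^{-y}-1+y$. For $y\ge0$ we have $\psi(y)\ge e^{-1}(y\wedge y^2)$ and $\psi(2y)\le2(y\wedge y^2)$. Also,
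$$
\log\mathbb E(e^{-rD/b})=u\,\mathbb E(\psi(r\gamma L/b))\quad\forall r\ge0,\qquad u\,\mathbb E\bigl((\gamma L/b)\wedge(\gamma L/b)^2\bigr)=1,
$$
where the second identity is (3.1). Hence $\mathbb E(e^{-D/b})\ge e^{1/e}$ and $\mathbb E(e^{-2D/b})\le e^2$. The Paley–Zygmund inequality gives
$$
\mathbb P(D<-b/4)\ge c_*=e^{-2}(e^{1/e}-e^{1/4})^2>0.
$$
Since $u\ge1$, the same computation applies with $\gamma L$ replaced by 1 and $b$ by $\sqrt u$. It gives $\mathbb P(M-u<-\sqrt u/4)\ge c_*$. The conditional probabilities of these two events given $M$ are nonincreasing in $M$, so the events are nonnegatively correlated. On their intersection, $\Xi>\kappa_u/16$. Therefore
$$
\mathbb P(\Xi>\kappa_u/16)\ge c_*^2. \tag{5.3}
$$

3. Choose $\xi\in(\kappa_u/32,\kappa_u/16)$ such that $\mathbb P(\Xi=\xi)=0$. Now let a cluster have $T=1+k\,j_k(L)$ points, all at position 0. Then $Z=M+k\sum_{i\le M}j_k(L_i)$. Let
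$$
A_k=\bigl\{n+kr;\ n,r\in\mathbb Z_+,\ n<k,\ (n-u)(\gamma r/k-um)>u\xi\bigr\}.
$$
As $k\to\infty$, $I\{Z\in A_k\}\to I\{\Xi>\xi\}$ almost surely. By (3.7),
$$
\mathbb P(W\in A_k)\le\mathbb E(R\,I\{Z\in A_k\})+2\rho.
$$
The variable $R$ is integrable, does not depend on $k$, and is at most $e^{-\Xi}$. Dominated convergence and (5.3) give
$$
\Theta\ge\mathbb E\bigl((1-R)I\{\Xi>\xi\}\bigr)-2\rho\ge c_*^2(1-e^{-\kappa_u/32})-2\rho.
$$
By (5.2), it follows that $5\Theta\ge c_*^2(1-e^{-\kappa_u/32})$. This and (5.2) prove (5.1). $\square$

In the next two theorems, a cluster has at most two points. Giving the first point state 1 and the second state 2 produces a two-state MRPP satisfying C0 and C1.

THEOREM 5.2. *The constant* 2 *in* (1.1) *cannot be replaced by a smaller number, even for two-state MRPPs and large $t$.*

PROOF. Let $\gamma=1$, and let a cluster have fixed length $\ell>0$ and a point at each end. Then $\kappa=\ell$ and $Z$ is even. Almost surely, $W$ is odd if and only if exactly one of the times 0 and $t$ is idle. By the key renewal theorem, the probability of this event tends to $2\rho(1-\rho)=2\ell/(1+\ell)^2$ as $t\to\infty$. Hence $\liminf_{t\to\infty}d/\kappa\ge2/(1+\ell)^2$. Now let $\ell\to0$. $\square$

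THEOREM 5.3. *For every sufficiently large $u$, there are a two-state MRPP and a time $t$, with $\|\pi\|=u$ and $T\le2$, such that*
$$
d\ge\frac1{20\sqrt u},\qquad\text{while}\qquad\frac{2\mathbb E(U)}{\mathbb E(X)}\le\frac4u\quad\text{and}\quad\Phi\le20\qquad\forall\varepsilon\le\frac1u.
$$
*Hence* (4.4) *becomes false if $H_1(\pi)$ is replaced by a function of $\|\pi\|$ which is $o(\|\pi\|^{-1/2})$. The same holds with $\sum_ii\pi_i$ in place of $\|\pi\|$.*

PROOF. Let $\gamma=1$ and $t=u+1$. Let $(L,T)=(1,1)$ with probability $1/u$, and $(L,T)=(0,2)$ otherwise, with all points at the start of the cluster. Then $m=\kappa^2=1/u$ and $\|\pi\|=u$.

Let $M_1\sim\mathrm{Po}(1)$ be the number of $i\le M$ with $T_i=1$. Then $Z=2M-M_1$ and $\Xi=(M-u)(M_1-1)/u$. As $u\to\infty$, the pair $((M-u)/\sqrt u,M_1)$ converges in law to $(G,M_1)$, where $G$ is standard normal and independent of $M_1$. The variables $\sqrt u\,\Xi$ are bounded in $L^2$. If $A$ is the set of odd integers greater than $2u$, it follows that
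$$
\sqrt u\,\Gamma(A)\to\mathbb E(G_+)\,\mathbb E\bigl((M_1-1)I\{M_1\text{ odd}\}\bigr)=e^{-2}\,\mathbb E(G_+)>\tfrac1{20}.
$$
The right-hand side of (3.6) is at most $3/u$. This proves the lower bound for $d$.

For the cycles in (4.4), with $\varepsilon\le1/u$, we have $\mathbb E(X)=\varepsilon(1+m)$ and
$$
\mathbb E(XI\{Y>0\})=\varepsilon(\varepsilon+m)\le\frac{2\varepsilon}u,\qquad \mathbb E(X^2)=2\varepsilon^2(1+m)+\varepsilon\kappa^2\le\frac{3\mathbb E(X)}u.
$$
Also $U\le XI\{Y>0\}$, $Y\le2$, $\mathbb E(Y)\le2\varepsilon$ and $t\,\mathbb E(Y)/\mathbb E(X)\le2u$. Hence $2\mathbb E(U)/\mathbb E(X)\le4/u$ and $\Phi\le2u(4/u+6/u)=20$. $\square$

REMARK 5.1. Theorem 5.1 describes the worst process with a given cluster length distribution. It is not a lower bound for every such process. For an individual process, Theorem 4.1 determines $d$ only up to the additive term $2\rho+(1-\rho)\kappa^2$.

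**6. Application to renewal counts.** With a single state, the cluster sizes are geometric and $\mathbb E(L\mid T)$ is an affine function of $T$. This rules out the behavior found in Theorem 5.3.

THEOREM 6.1. *Let $\Psi$ be a stationary renewal process on $\mathbb R$ with interrenewal time $\zeta$, where $\mathbb E(\zeta^2)<\infty$. Let $\gamma$ and $\sigma$ satisfy* C1, *and put*
$$
c_0=\gamma\int_0^\infty\sigma(x)\,dx,\qquad c_1=\gamma\int_0^\infty x\sigma(x)\,dx,\qquad \pi_i=\frac{t\,c_0^2(1-c_0)^{i-1}}{\mathbb E(\zeta)}.
$$
*Then, for every $t>0$ and every value of $c_0\in(0,1]$,*
$$
d_{\rm TV}\bigl(\mathscr L(\Psi((0,t])),\mathrm{POIS}(\pi)\bigr)\le4\rho+(1-\rho)\kappa^2, \tag{6.1}
$$
*where $\rho=1-c_0/(\gamma\mathbb E(\zeta))$ and*
$$
(1-\rho)\kappa^2=\frac\gamma{\mathbb E(\zeta)}\Bigl(\mathbb E(\zeta^2)-\frac{2c_1}\gamma+\frac{2(\mathbb E(\zeta)-c_1)(\mathbb E(\zeta)-c_0/\gamma)}{c_0}\Bigr).
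$$

PROOF. We drop the state from the notation in (4.1). The measure $a*\nu_\gamma$ has density $\gamma\sigma$, mass $c_0$ and first moment $c_1$. Hence $\mathbb P(T=i)=c_0(1-c_0)^{i-1}$. Taking moments in (4.1) gives $\mathbf B_0=1-c_0$ and
$$
\mathbf B_1=\mathbb E(\zeta)-c_1,\qquad \mathbf a_1+\mathbf B_1=\mathbb E(\zeta)-\frac{c_0}\gamma,\qquad \mathbf a_2+\mathbf B_2=\mathbb E(\zeta^2)-\frac{2c_1}\gamma.
$$
The formulas for $\pi$, $\rho$ and $\kappa$ now follow from (4.2). By Theorem 4.1, it remains to show that $\|\Gamma\|\le2m$.

A cluster consists of $T-1$ gaps with law $b/\|b\|$ and a final stretch with law $a/\|a\|$. The geometric law of $T$ satisfies
$$
(i-1)\mathbb P(T=i)=\mathbb E(T-1)\,\mathbb P(T_1+T_2=i)\qquad\forall i\ge1.
$$
Put $m_1=\gamma\mathbf a_1/c_0$ and $m_2=\gamma\mathbf B_1/c_0$, so that $m_1+m_2=m$. Then, for bounded $g$,
$$
\gamma\,\mathbb E(Lg(T))=m_1\mathbb E(g(T_1))+m_2\mathbb E(g(T_1+T_2)).
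$$
With $f(n)=\mathbb P(T_1+\dots+T_n\in A)$, formula (3.11) becomes
$$
\Gamma(A)=\sum_{j=1}^2m_j\,\mathbb E\bigl((M+1-u)(f(M+j)-f(M))\bigr).
$$
For any $g:\mathbb Z_+\to[0,1]$, summation by parts gives
$$
\mathbb E\bigl((M+1-u)(g(M+1)-g(M))\bigr)=\mathbb E\Bigl(\frac{(M-u)^2}u\,g(M)\Bigr)-\mathbb E(g(M)).
$$
Both terms on the right lie in $[0,1]$. Applying this with $g=f$ and with $g=f(\cdot+1)$, we obtain $|\Gamma(A)|\le m_1+2m_2\le2m$. $\square$

REMARK 6.1. Theorem 5.1 of Erhardsson (2004) provides a bound which is uniform in $t$ when $c_0>\frac45$. In the present notation, that bound is at least $5\rho+3(1-\rho)^2\kappa^2$. Whenever it is less than 1, it is therefore no smaller than (6.1). For $c_0<\frac12$, the earlier bound grows exponentially with $t$ unless $L=0$. The bound (6.1) covers all values of $c_0$, and it is 0 for a Poisson process with rate $\gamma$ and $\sigma(x)=e^{-\gamma x}$.
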